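\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal C}\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}\newcommand{\K}{\mathcal K}\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}\newcommand{\W}{\mathcal W}
\newcommand{\PS}{\mathcal P_\Sigma}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bF}{\mathbf F}\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}\newcommand{\B}{\mathrm B}
\newcommand{\Mod}{\mathrm{Mod}}\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\CAlg}{\mathrm{CAlg}}\newcommand{\scAlg}{\mathrm{scCAlg}}
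\newcommand{\LSym}{\mathrm{LSym}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fun}{\mathrm{Fun}}\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\End}{\mathrm{End}}
\newcommand{\cn}{\mathrm{cn}}\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\newcommand{\heart}{\heartsuit}\newcommand{\we}{\simeq}
\DeclareMathOperator{\Tot}{Tot}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\amp}{amp}\DeclareMathOperator*{\colim}{colim}

\title{Derived plethories via the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Antieau, H\"ubner, Kubrak, and Nuiten classified derived flat plethories and deduced that the
competing definitions of derived $\delta$-rings, $\lambda$-rings, binomial rings, and Boolean rings
agree. We give shorter proofs of the classification and of all four comparisons. They rest on one
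adjunction between functor categories and on elementary estimates for the bar construction, one of
which is a Nakayama lemma for algebras that can be contracted along the affine line.
\end{abstract}

\tableofcontents

\section{Introduction}

An algebraic structure on commutative rings can be carried over to nonconnective derived rings in
more than one way. For $\delta$-rings at a prime $p$, one may
\begin{enumerate}[(i)]
\item localize simplicial cosimplicial $\delta$-rings at the class $W$ of maps inverted by
$A\mapsto|\Tot A|$;
\item extend the free $\delta$-ring monad to $\Mod_\bZ$ and form its $\infty$-category of algebras
$\DAlg^\delta$;
\item form the $\infty$-category $\DAlg^\varphi$ of derived rings with a lift of Frobenius.
\end{enumerate}
The same three options exist for $\lambda$-rings, binomial rings, and $p$-Boolean rings; the
definitions are recalled in Section~\ref{sec:comparison}. Antieau, H\"ubner, Kubrak, and Nuiten
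showed that the choice does not matter~\cite[Thms.~1.1--1.4]{ahkn}.

\begin{theorem}[Comparison]\label{thm:comparison}
There are equivalences, compatible with the underlying derived rings,
\begin{enumerate}[\rm(1)]
\item $\scAlg^\delta[W^{-1}]\we\DAlg^\delta\we\DAlg^\varphi$;
\item $\scAlg^\lambda[W^{-1}]\we\DAlg^\lambda\we\DAlg^\psi$;
\item $\scAlg^{\mathrm{Bin}}[W^{-1}]\we\DAlg^{\mathrm{Bin}}\we\DAlg^{\psi=1}$;
\item $\scAlg^{\mathrm{Bool}}_{\bF_p}[W^{-1}]\we\DAlg_{\bF_p}^{\mathrm{Bool}}\we
\DAlg_{\bF_p}^{\varphi=1}$.
\end{enumerate}
\end{theorem}

Behind these equivalences is their main theorem, a classification of certain monads. Fix a
commutative ring $k$. A \emph{flat plethory} is a colimit-preserving monad $T'$ on discrete
$k$-algebras for which $T'(k[x])$ is flat. Its right adjoint is the ring scheme $\Spec T'(k[x])$.
Let $\W_n\subseteq\Mod_k$ consist of the complexes $P^0\to\dots\to P^n$ of finitely generated
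projective modules in cohomological degrees $0,\dots,n$, and put $\W=\bigcup_n\W_n$. A functor
$F\colon\Mod_k\to\DAlg_k$ \emph{satisfies descent} if, for every cofiber sequence
$M\to N\to k[-n]$ in $\W$, the ring $F(M)$ is the totalization of the \v Cech conerve of
$F(M)\to F(N)$. A \emph{derived flat plethory} is a colimit-preserving monad $T$ on $\DAlg_k$ such
that $T(k[x])$ is discrete and flat and $T\circ\LSym$ satisfies descent.

We call $k$ \emph{regular} if every finitely presented $k$-module has finite flat dimension. This
includes all regular noetherian rings. For $A\in\DAlg_k$, let $\Spec A$ be the fpqc stack $\Map(A,-)$
on discrete $k$-algebras. A flat affine group scheme $G$ is \emph{unipotent} if $\B G$ is an affine
stack~\cite{toen,mm}, that is, if $\B G\we\Spec A$ for some coconnective $A$.

\begin{theorem}[Classification, {\cite[Thm.~1.5 and Sec.~5.2]{ahkn}}]\label{thm:main}
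Let $k$ be a commutative ring.
\begin{enumerate}[\rm(1)]
\item The functor $T\mapsto\pi_0T|_{\CAlg_k^\heart}$ from derived flat plethories to flat plethories
is fully faithful.
\item Let $T'$ be a flat plethory and let $R\colon\W\to\DAlg_k$ be the right Kan extension of
$T'\circ\Sym|_{\W_0}$. Then $T'$ is in the essential image if and only if
$k\otimes_{R(M')}R(M)\to R(M'')$ is an equivalence for every cofiber sequence $M'\to M\to M''$ in
$\W$.
\item If $k$ is regular, then $T'$ is in the essential image if and only if the additive group of
$\Spec T'(k[x])$ is unipotent.
\end{enumerate}
\end{theorem}

The proofs in~\cite{ahkn} develop Morita theory for monads, free monads on pointed endofunctors, and
monadicity for categorical actions. They also draw on theorems about affine stacks~\cite{toen,mm},
on a model structure from~\cite{bcn}, and on the connective comparisons of~\cite{bl,huebner}. We use
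none of these results.

Here is the plan. Restriction of functors to connective objects has a right adjoint, and this
adjoint commutes with precomposition by the free algebra functor. This reduces questions about $T$
to questions about the augmented algebras $F_n=T(\LSym(k[-n]))$, which satisfy
$k\otimes_{F_{n+1}}k\we F_n$. To construct $T$, we invert these bar constructions one at a time: the
first by a retract argument, and the others by a connectivity estimate. To recognize a derived flat
plethory, it is enough to bound the Tor-amplitude of the augmentation ideal of $F_n$. For
$\DAlg^\varphi$ this needs no computation of $F_n$. Multiplying the generator by $t$ gives a
contraction $F_n\to F_n[t]$, and the bound follows from a Nakayama lemma.

Several ingredients are borrowed, although we prove them again. Extension through $\W$, including
Proposition~\ref{prop:extend}(a) for modules, is due to Brantner--Mathew~\cite{bm}; see
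also~\cite{bcn,raksit}. Holeman adapted it to functors on algebras, and the second equivalence of
Theorem~\ref{thm:comparison}(1) is already stated in~\cite[Thm.~2.4.4]{holeman}. Our covers are a
version of the coconnectively faithfully flat maps of Mathew--Mondal~\cite{mm}, and
Lemmas~\ref{lem:tower}, \ref{lem:covers}, and~\ref{lem:spec} belong to their theory and To\"en's.
Lemma~\ref{lem:em} is a form of Eilenberg--Moore convergence; compare~\cite[App.~A]{horel}.
From~\cite{ahkn} we keep the overall strategy, the suboperad argument in
Corollary~\ref{cor:monads}, the induction in Lemma~\ref{lem:descent}, and the $p$-local description
of $\DAlg^\psi$. The use of the flatness of $\varphi-1$ comes from~\cite{toen2,ahkn}. The
simplifications are Proposition~\ref{prop:extend}(b), Proposition~\ref{prop:line}, the retract
argument in Section~\ref{sec:unipotence}, the proof of Theorem~\ref{thm:sc}, and
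Section~\ref{sec:fixed}.

\paragraph{Outline.} Section~\ref{sec:deriving} is formal, and Section~\ref{sec:augmented} contains
the estimates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:plethories}.
Sections~\ref{sec:sc} and~\ref{sec:comparison} prove Theorem~\ref{thm:comparison}.

\paragraph{Notation.} Tensor products are derived, and are over $k$ unless indicated. A module is
$a$-truncated if $\pi_i=0$ for $i>a$, and coconnective if it is $0$-truncated. Flat modules are
discrete. The superscripts $\cn$ and $\heart$ indicate connective and discrete objects, and
$\Fun_\Sigma$ denotes functors preserving sifted colimits. For an augmented algebra $A$ we put
$\overline A=\fib(A\to k)$. From~\cite[Sec.~4.2]{raksit} we use that $\DAlg_k$ is the
$\infty$-category of algebras for a sifted-colimit-preserving monad $\LSym$ on $\Mod_k$ which agrees
with $\Sym$ on $\W_0$, and that its pushouts are relative tensor products.

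\section{Deriving a monad}\label{sec:deriving}

Let $\D$ be presentable. A functor $G$ from $\W$ or $\Mod_k$ to $\D$ is \emph{right extended} if
$G|_\W$ is right Kan extended from $\W_0$. Linear duality embeds $\W^\op$ in
$\Mod_k^\cn=\PS(\W_0)$, and the condition says that $\W^\op\to\D^\op$ is the restriction of a
sifted-colimit-preserving functor~\cite[Prop.~5.5.8.15]{htt}. A right extended functor therefore
satisfies
\begin{equation}\label{eq:tot}
G(M)\we\Tot G(M^\bullet)
\end{equation}
in two cases: when $M^\bullet$ is the Dold--Kan model of a complex $P^0\to\dots\to P^n$, and when it
is the \v Cech conerve $N\oplus Q^{\oplus\bullet}$ of a map $M\to N$ in $\W$ with cofiber $Q\in\W$.
The first case characterizes right extended functors.

Let $\C$ be the $\infty$-category of algebras for a sifted-colimit-preserving monad on $\Mod_k$
with discrete values on $\W_0$, for example $\Mod_k$ or $\DAlg_k$. Write $L\dashv U$ for the
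free-forgetful adjunction, and $\C_0$ for the full subcategory on $L(\W_0)$. Then
$\C^\cn=\PS(\C_0)$. Let $\rho$ denote restriction of functors to connective objects.

\begin{proposition}\label{prop:extend}\leavevmode
\begin{enumerate}[\rm(a)]
\item If $F,G\in\Fun_\Sigma(\C,\D)$ and $GL$ is right extended, then
$\Map(F,G)\to\Map(\rho F,\rho G)\we\Map(F|_{\C_0},G|_{\C_0})$ is an equivalence.
\item Let $G'\in\Fun_\Sigma(\C^\cn,\D)$. If $G'L\we\rho E$ for a right extended
$E\in\Fun_\Sigma(\Mod_k,\D)$, then $G'\we\rho G$ for some $G\in\Fun_\Sigma(\C,\D)$ with $GL\we E$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) First let $\C=\Mod_k$. We have $F\we\colim_nF\circ\tau_{\geq-n}$. On $(-n)$-connective modules,
$F$ is left Kan extended from $\W_0[-n]$, hence also from $\W_n$. Finally, $G|_{\W_n}$ is right Kan
extended from $\W_0$. These three facts give
\[
\Map(F,G)\we\lim_n\Map(F|_{\geq-n},G|_{\geq-n})\we\lim_n\Map(F|_{\W_n},G|_{\W_n})
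\we\Map(F|_{\W_0},G|_{\W_0}).
\]
For general $\C$ and $K\in\Fun_\Sigma(\Mod_k,\D)$, adjunction gives $\Map(KU,G)\we\Map(K,GL)$,
compatibly with $\rho$. This proves (a) for $F=KU$. Every $F\we|F(LU)^{\bullet+1}|$ is a colimit of
such functors.

(b) The $\infty$-category $\Fun_\Sigma(\C,\D)$ is presentable. Indeed, it is cut out of the
filtered-colimit-preserving functors $\Fun(\C^\omega,\D)$ by requiring
$|F(X_\bullet)|\to F(|X_\bullet|)$ to be invertible for each compact
$X_\bullet\in\Fun(\Delta^\op,\C)$, and both sides preserve colimits in $F$. As $\rho$ preserves
colimits, it has a right adjoint $\rho_*$. Put $G=\rho_*G'$, with counit
$\epsilon\colon\rho G\to G'$. Then
\[
\Map(K,GL)\we\Map(KU,G)\we\Map(\rho(KU),G')\we\Map(\rho K,G'L),
\]
and the composite is induced by $\epsilon L$. By (a), $E$ has the same universal property. Hence
$GL\we E$ and $\epsilon L$ is an equivalence. So $\epsilon$ is an equivalence on $\C_0$, and
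therefore everywhere.
\end{proof}

Call an endofunctor or monad $T$ on $\C$ \emph{derived} if it preserves sifted colimits and $TL$ is
right extended with discrete values on $\W_0$.

\begin{corollary}\label{cor:monads}
The functor $T\mapsto\pi_0T$ from derived monads on $\C$ to sifted-colimit-preserving monads on
$\C^\heart$ is fully faithful. A monad $T'$ is in its essential image if $T'L|_{\W_0}$ extends to a
right extended $E\in\Fun_\Sigma(\Mod_k,\C)$, and then $TL\we E$.
\end{corollary}

\begin{proof}
Let $\E\subseteq\Fun_\Sigma(\C,\C)$ be the monoidal subcategory of functors preserving $\C^\cn$.
For $F\in\E$, the functor $\pi_0F$ on $\C^\cn$ preserves sifted colimits and lands in a
$1$-category, so it factors through $\pi_0$. Thus every $F$ descends to the localization
$\C^\heart$ of $\C^\cn$, and $F\mapsto\pi_0F$ is monoidal. If $G$ is derived, it is discrete on
$\C_0$, so Proposition~\ref{prop:extend}(a) gives $\Map(F,G)\we\Map(\pi_0F,\pi_0G)$ for all $F\in\E$.

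Taking $F=G_1\circ\dots\circ G_m$ with $m\geq0$ shows that $\pi_0$ is fully faithful on the
suboperad spanned by the derived functors. It is therefore fully faithful on algebras, and a monad
lifts as soon as its underlying functor does. To lift the functor $T'$, apply
Proposition~\ref{prop:extend}(b) to the left Kan extension of $T'|_{\C_0}$ to $\C^\cn$.
\end{proof}

\section{Augmented algebras}\label{sec:augmented}

Write $\amp M\leq a$ if $N\otimes M$ is $a$-truncated for all discrete $k$-modules $N$, or
equivalently for all coconnective $N$. Such bounds pass to extensions, retracts, and filtered
colimits, and they add under tensor products.

\begin{lemma}\label{lem:tower}
Let $k$ be regular and let $M$ be the limit of a tower $\dots\to M_0\to M_{-1}=0$. Suppose that
$\amp\fib(M_s\to M_{s-1})\leq a_s$, where $a_s$ decreases to $-\infty$. Then
$\amp\fib(M\to M_{s-1})\leq a_s$, and $N\otimes M\we\lim_sN\otimes M_s$ for coconnective $N$.
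\end{lemma}

\begin{proof}
The fiber $K_s$ of $M\to M_{s-1}$ is $a_s$-truncated. If $N$ is finitely presented, of flat dimension
$d$, then $N\otimes K_s$ is $(a_s+d)$-truncated. So $N\otimes-$ commutes with the limit, and it
follows that $N\otimes K_s$ is even $a_s$-truncated. Filtered colimits in $N$ give
$\amp K_s\leq a_s$, which implies the last claim.
\end{proof}

\begin{definition}
A map $A\to B$ of derived rings is a \emph{cover} if $N\otimes_A\cofib(A\to B)$ is coconnective for
every coconnective $A$-module $N$. Equivalently, $N\otimes_AB$ is coconnective and
$\pi_0N\to\pi_0(N\otimes_AB)$ is injective.
\end{definition}

Covers are stable under base change and transfinite composition. A cover between discrete rings is
injective with flat cokernel, hence faithfully flat.

\begin{lemma}\label{lem:covers}\leavevmode
\begin{enumerate}[\rm(a)]
\item If $A\to B$ is a cover and $A$ is coconnective, then $A\we\Tot B^{\otimes_A\bullet+1}$.
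\item Let $A$ be augmented. If $\amp\overline A\leq-1$, then $A\to k$ is a cover. If
$\amp\overline A\leq-2$, then $\amp\overline{k\otimes_Ak}\leq-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber of the map from $A$ to the $s$th partial totalization is
$\fib(A\to B)^{\otimes_As+1}$~\cite[Prop.~2.14]{mnn}. This is $(-s-1)$-truncated, which gives (a).
For (b), the skeleta of the bar construction filter $\cofib(N\to k\otimes_AN)$ with graded pieces
$(\overline A[1])^{\otimes s}\otimes N$ for $s\geq1$.
\end{proof}

\begin{lemma}[Eilenberg--Moore]\label{lem:em}
Let $k$ be regular. Let $C^\bullet$ be a cosimplicial derived $k$-algebra with $C^0=k$ and $C^1=C$,
whose Segal maps $C^{\otimes s}\to C^s$ are equivalences. Put $A=\Tot C^\bullet$. If
$\amp\overline C\leq a\leq0$, then $\amp\overline A\leq a-1$. If $\amp\overline C\leq-1$, then
$k\otimes_Ak\to C$ is an equivalence.
\end{lemma}

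\begin{proof}
The layers of the $\Tot$ tower are $\overline C^{\otimes s}[-s]$, so Lemma~\ref{lem:tower} gives the
first claim. For the second, let $D=k\otimes_Ak$, and let $D^\bullet=D^{\otimes\bullet}$ be the
\v Cech conerve of $A\to k$. By Lemma~\ref{lem:covers}, $\amp\overline D\leq-1$ and the canonical map
$D^\bullet\to C^\bullet$ is an equivalence on totalizations.

Put $Q=\fib(\overline D\to\overline C)$, and suppose that $\amp Q\leq b$; this holds for $b=-1$. The
fiber of $\overline D^{\otimes s}\to\overline C^{\otimes s}$ is an iterated extension of the modules
$\overline D^{\otimes i}\otimes Q\otimes\overline C^{\otimes s-1-i}$. So the $s$th layer of the
$\Tot$ tower of $\fib(D^\bullet\to C^\bullet)$ has $\amp\leq b-2s+1$. In this tower $\Tot=0$ and
$\Tot_1=Q[-1]$. Lemma~\ref{lem:tower} gives $\amp Q[-2]\leq b-3$, that is, $\amp Q\leq b-1$.
Repeating the argument, $Q=0$.
\end{proof}

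The next lemma is a homotopical form of the graded Nakayama lemma. It holds over any $k$.

\begin{lemma}[Contraction]\label{lem:contraction}
Let $A$ be an augmented derived $k$-algebra. Suppose that there is a map of $k$-algebras
$h\colon A\to A[t]$ which is homotopic to the identity at $t=1$ and to $A\to k\to A$ at $t=0$. If
$\amp(k\otimes_Ak)\leq0$, then $\amp\overline A\leq-1$.
\end{lemma}

\begin{proof}
Put $I=\overline A$ and $I^m=I^{\otimes_Am}$. For $m\geq1$, the cofiber of $I^{m+1}\to I^m$ is
\[
(k\otimes_AI)^{\otimes m}\we\big(\overline{k\otimes_Ak}\,[-1]\big)^{\otimes m},
\]
which has $\amp\leq-1$. So if $N$ is discrete and $i\geq0$, every $x\in\pi_i(N\otimes I)$ lifts to
$\pi_i(N\otimes I^m)$ for all $m$.

The homotopy at $t=0$ lifts $I\to A\xrightarrow{h}A[t]$ to an $A$-linear map $I\to tA[t]$. Taking
tensor powers, $I^m\to A\xrightarrow{h}A[t]$ factors through $t^mA[t]$. Thus the polynomial
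$h(x)\in\pi_i(N\otimes A)[t]$ is divisible by every power of $t$, and so is zero. Setting $t=1$ shows
that $x$ vanishes in $\pi_i(N\otimes A)$. Since $I$ is a $k$-module summand of $A$, we get $x=0$.
\end{proof}

\section{Derived plethories}\label{sec:plethories}

\subsection{Recognition}

For a colimit-preserving $F\colon\Mod_k\to\DAlg_k$, put $F_n=F(k[-n])$. These algebras are augmented
over $F(0)=k$, and $k\otimes_{F_{n+1}}k\we F_n$. Call $F$ \emph{admissible} if $F_0$ is flat and
$\amp\overline{F_n}\leq-1$ for all $n\geq1$.

\begin{lemma}\label{lem:descent}
A colimit-preserving $F$ satisfies descent if and only if it is right extended. This is the case if
$F$ is admissible.
\end{lemma}

\begin{proof}
Since $F$ preserves \v Cech conerves, a right extended $F$ satisfies descent by~\eqref{eq:tot}.
Conversely, assume descent, and let $R$ be the right Kan extension of $F|_{\W_0}$. By passing to
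retracts, it suffices to show that $F(M)\to R(M)$ is an equivalence when $M=(P^0\to\dots\to P^n)$ has
free terms. We induct on $n$, and then on the rank of $P^n$; the case $n=0$ is clear. Let $N$ be the
quotient of $M$ by a basis vector of $P^n$. The terms $N\oplus k[1-n]^{\oplus s}$ of the \v Cech
conerve of $M\to N$ are covered by the inductive hypothesis. Both $F$ and $R$ take this conerve to a
limit diagram, so $F(M)\we R(M)$.

Now let $F$ be admissible, so that $F_n\to k$ is a cover for $n\geq1$. A complex $M$ as above is
built from $0$ by coning off maps from modules $k[-n]$ with $n\geq1$. Hence $k\to F(M)$ is a cover.
It follows that $F(M)$ is coconnective for all $M\in\W$. Given a cofiber sequence $M\to N\to k[-n]$
in $\W$, the map $F(M)\to F(N)$ is a base change of $F_{n+1}\to k$, and Lemma~\ref{lem:covers}(a)
applies.
\end{proof}

\begin{proposition}\label{prop:line}
Let $T$ be a colimit-preserving monad on $\DAlg_k$ with $T(k[x])$ flat. Suppose that $k[t]$ has a
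$T$-algebra structure for which the evaluations at $0$ and $1$ are maps of $T$-algebras $k[t]\to k$.
Then $F=T\circ\LSym$ is admissible. In particular, $T$ is a derived flat plethory.
\end{proposition}

\begin{proof}
The $T$-algebra $F_n$ is free on a class $x\in\pi_{-n}$, and its coproduct with $k[t]$ is $F_n[t]$.
Let $h\colon F_n\to F_n[t]$ be the map of $T$-algebras with $h(x)=tx$. At $t=1$ it fixes $x$, and at
$t=0$ it kills $x$. So $h$ is a contraction as in Lemma~\ref{lem:contraction}. As
$k\otimes_{F_n}k\we F_{n-1}$, that lemma gives the result by induction on $n$.
\end{proof}

Taking $T=\id$ shows that $\LSym$ is admissible.

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $T$ be a derived flat plethory. For $P\in\W_0$, the ring $T(\Sym P)$ is a retract of a tensor
power of $T(k[x])$, hence flat. By Lemma~\ref{lem:descent}, $T$ is a derived monad. The monad
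$\pi_0T$ preserves colimits because $T$ and $\pi_0$ do, so it is a flat plethory. Now apply
Corollary~\ref{cor:monads}.
\end{proof}

For the rest of the section, fix $T'$ and $R$ as in Theorem~\ref{thm:main}(2), and put
$R_n=R(k[-n])$.

\begin{lemma}\label{lem:glue}
Suppose that $R$ preserves finite coproducts and that $k\otimes_{R_{n+1}}k\to R_n$ is an equivalence
for all $n\geq0$. Then there is a colimit-preserving $F\colon\Mod_k\to\DAlg_k$ with maps
$\mu_n\colon F|_{\W_n}\to R|_{\W_n}$ which are equivalences on $\W_0[-n]$. If $F$ is right extended,
then $T'$ comes from a derived flat plethory.
\end{lemma}

\begin{proof}
Let $F^{(n)}$ be the left Kan extension of $R|_{\W_0[-n]}$ to $(-n)$-connective modules. It preserves
colimits, and it has a canonical map $\mu_n$ to $R$ on $\W_n$. By hypothesis $\mu_{n+1}$ is an
equivalence at $k[-n]$, hence on $\W_0[-n]$. Thus $F^{(n+1)}$ extends $F^{(n)}$. These functors glue
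to $F$, because $\Mod_k$ is the colimit in $\mathrm{Pr}^{\mathrm L}$ of its subcategories of
$(-n)$-connective objects.

If $F$ is right extended, Corollary~\ref{cor:monads} gives a derived monad $T$ with $\pi_0T\cong T'$
and $T\circ\LSym\we F$. It preserves sifted colimits, and it preserves finite coproducts of free
algebras. Resolving by free algebras, it preserves all finite coproducts, and hence all colimits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $T'=\pi_0T$, then $R\we T\circ\LSym|_\W$ by Lemma~\ref{lem:descent}, so the condition holds.
Conversely, assume the condition. Applied to $M'[-1]\to0\to M'$ and
$M'[-1]\xrightarrow{0}M\to M\oplus M'$, it shows that $R$ preserves finite coproducts. So
Lemma~\ref{lem:glue} provides $F$. Every object of $\W_n$ is obtained from $\W_0[-n]$ by repeatedly
taking cofibers which stay in $\W_n$. Hence each $\mu_n$ is an equivalence, and $F$ is right
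extended.
\end{proof}

\subsection{Unipotence}\label{sec:unipotence}

\begin{lemma}\label{lem:spec}
Let $C$ be a coconnective derived $k$-algebra.
\begin{enumerate}[\rm(a)]
\item There is a cover $C\to B$ with $B$ discrete.
\item For every cover $C\to C'$, the map $\Spec C'\to\Spec C$ is an effective epimorphism.
\item For discrete $H$, the map $\Hom(H,\pi_0C)=\Map(H,C)\to\Map(\Spec C,\Spec H)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A class in $\pi_{-n}C$ with $n\geq1$ is killed by a base change of the cover
$\LSym(k[-n])\to k$. Kill all such classes in turn, and repeat countably many times.

(b) Given $C\to B$ with $B$ discrete, choose a discrete cover $B'$ of $B\otimes_CC'$. Then $B\to B'$
is faithfully flat, and the given point lifts over $B'$.

(c) Choose discrete covers $C\to B$ and $B\otimes_CB\to B'$. By Lemma~\ref{lem:covers}(a), $\pi_0C$
is the equalizer of $B\rightrightarrows B'$. By (b), maps from $\Spec C$ to the sheaf of sets
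$\Spec H$ form the equalizer of $\Hom(H,B)\rightrightarrows\Hom(H,B')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By~\eqref{eq:tot}, each $R(M)$ is the totalization of a cosimplicial flat algebra. By
Lemma~\ref{lem:tower}, such totalizations commute with tensoring by coconnective modules. Since $R$
preserves finite coproducts on $\W_0$, it follows that it does so on $\W$.

Apply $R$ to the \v Cech conerve of $k[-n-1]\to0$. This gives a cosimplicial algebra
$R_n^{\otimes\bullet}$ with totalization $R_{n+1}$. As $R_0$ is flat, Lemma~\ref{lem:em} shows
inductively that
\begin{equation}\label{eq:higher}
\amp\overline{R_n}\leq-n\quad\text{and}\quad k\otimes_{R_{n+1}}k\we R_n\qquad\text{for }n\geq1.
\end{equation}
Only the case $n=0$ is left. Put $G=\Spec R_0$, $A=R_1$, and $C^\bullet=R_0^{\otimes\bullet}$, so that
$\Spec C^\bullet$ is the nerve $G^\bullet$. The map $A\to k$ is a cover. Its \v Cech conerve
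$D^\bullet$ consists of coconnective rings and has a canonical map $f\colon D^\bullet\to C^\bullet$.

Suppose that $T'$ comes from a derived flat plethory. Then $f$ is an equivalence by part (2). So the
effective epimorphism $\Spec k\to\Spec A$ has \v Cech nerve $G^\bullet$, and $\B G\we\Spec A$.

Conversely, suppose that $\B G\we\Spec A'$. The augmentation $G^\bullet\to\B G$ amounts to a map
$A'\to\Tot C^\bullet=A$, so it factors as $G^\bullet\to\Spec A\to\B G$. Taking \v Cech nerves of the
base points gives a left inverse $\Spec D^\bullet\to G^\bullet$ of $\Spec f$. By
Lemma~\ref{lem:spec}(c), it comes from a section $C^\bullet\to\pi_0D^\bullet\to D^\bullet$ of $f$.
Thus $C^\bullet$ is a retract of $D^\bullet$. Now the map
\[
X^0\otimes_{\Tot X^\bullet}X^0\to X^1
\]
is natural in the cosimplicial algebra $X^\bullet$. It is an equivalence for $D^\bullet$ by
Lemma~\ref{lem:covers}(a), and therefore for $C^\bullet$. In other words,
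$k\otimes_{R_1}k\we R_0$. So Lemma~\ref{lem:glue} applies. The resulting $F$ is admissible
by~\eqref{eq:higher}, hence right extended, and $T'$ comes from a derived flat plethory.
\end{proof}

\section{The simplicial cosimplicial model}\label{sec:sc}

The next theorem is proved with model structures in~\cite{bcn} for modules and derived rings, and
in~\cite{ahkn} for plethories. We use only the following rigidification theorem, which goes back to
Quillen and Bergner~\cite[Cor.~5.5.9.3]{htt}. Let $\F$ be a small category with finite coproducts,
and let $\mathcal B$ be the category of product-preserving presheaves of sets on $\F$. Then geometric
realization $\mathrm s\mathcal B\to\PS(\F)$ is a localization.

\begin{theorem}\label{thm:sc}
Let $\C$ be the $\infty$-category of algebras for a derived monad on $\Mod_k$. Then
$A\mapsto|\Tot A|$ induces an equivalence $\mathrm{sc}\,\C^\heart[W^{-1}]\we\C$.
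\end{theorem}

\begin{proof}
Let $\K$ be the ordinary category of bounded complexes of finite free modules in cohomological
degrees $\geq0$. It contains $S^n=k[-n]$ and the acyclic complex $D^n=(k\to k)$ in degrees $n,n+1$.
For $M\in\K$, let $\Lambda M\in\mathrm c\,\C^\heart$ be the levelwise free algebra on the Dold--Kan
model of $M$. Let $\F$ be the full subcategory on these objects. By~\eqref{eq:tot} we have
$\Tot\Lambda M\we LM$, so $\Tot\colon\F\to\C$ preserves finite coproducts. It extends to an adjunction
\[
\Phi\colon\PS(\F)\rightleftarrows\C:\N,\qquad(\N B)(\Lambda M)=\Map_{\Mod_k}(M,UB).
\]

The objects of $\F$ are compact, and they include the finite coproducts of the projective generators
$\Lambda D^n$. So the restricted Yoneda functor $y\colon\mathrm c\,\C^\heart\to\mathcal B$ is fully
faithful, and its image contains all coproducts of representables. Every object of
$\mathrm s\mathcal B$ receives a functorial weak equivalence from one which is levelwise such a
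coproduct, namely the diagonal of its cotriple resolution. Hence $A_\bullet\mapsto|yA_\bullet|$ is a
localization $\mathrm{sc}\,\C^\heart\to\PS(\F)$. It remains to show that $\Phi$ is a localization and
that $\Phi yA\we\Tot A$ naturally.

For $X\in\PS(\F)$, the functor $X\Lambda$ is additive, so we may view it as taking values in
connective spectra. Let $\Psi_nX$ be the total object of the finite cochain complex
\[
X\Lambda(D^0)\to\dots\to X\Lambda(D^{n-1})\to X\Lambda(S^n)
\]
induced by the resolution $0\to S^n\to D^{n-1}\to\dots\to D^0$ of $k$. The projections $D^n\to S^n$
give maps $\Psi_n\to\Psi_{n+1}$, and $\Psi=\colim_n\Psi_n$ preserves sifted colimits. We compute it in
two cases.
\begin{enumerate}[(a)]
\item For $X=\N B$, the resolution gives a natural map $\Psi_nX\to UB$. As the $D^i$ are acyclic,
this map is the $(-n)$-connective cover. So $\Psi\N B$ is naturally the underlying spectrum of $B$.
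\item For $X=yA$, the complex above is the canonical truncation of the normalized complex of $A$.
Let $\eta_A\colon yA\to\N\Tot A$ be given by applying $\Tot$ to morphisms. Under (a), $\Psi(\eta_A)$
sends a cocycle to its cohomology class, up to sign. So $\Psi(\eta_A)$ is an equivalence.
\end{enumerate}
The unit induces a map $\Psi\to\Psi\N\Phi$. Both functors preserve sifted colimits, by (a), and the
map is an equivalence on $\F$, by (b). It is thus an equivalence. Consequently, if $\Psi$ inverts a
map $X\to\N B$, then the adjoint map $\Phi X\to B$ is an equivalence. For the identity of $\N B$ this
says that $\N$ is fully faithful, and for $\eta_A$ it says that $\Phi yA\we\Tot A$.
\end{proof}

\section{Comparison results}\label{sec:comparison}

The monads on $\Mod_\bZ$ defining $\DAlg^\delta$, $\DAlg^\lambda$, and $\DAlg^{\mathrm{Bin}}$ are
constructed in~\cite{holeman,antieau,ksz}. Each is a filtered colimit of functors which preserve
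sifted colimits and finite totalizations and are discrete on $\W_0$. Filtered colimits commute with
totalizations of discrete modules, so these monads are derived. The $\infty$-category
$\DAlg_{\bF_p}^{\mathrm{Bool}}$ consists of the algebras for the derived flat plethory extending the
free $p$-Boolean ring monad; its existence is part of the proof below. All four comparisons follow
from one statement.

\begin{lemma}\label{lem:recognition}
Let $\E$ be presentable, and let $\E\to\DAlg_k$ be a conservative functor preserving limits and
colimits, with monad $T$. Let $T'$ be a flat plethory. Suppose that $T\circ\LSym$ is admissible, and
that the category of flat objects of $\E$ is equivalent, over flat $k$-algebras, to that of flat
$T'$-algebras. Then $T$ is a derived flat plethory with $\pi_0T\cong T'$. Moreover, $\E$ is equivalent
over $\DAlg_k$ both to $\scAlg^{T'}[W^{-1}]$ and to the algebras for the derived monad on $\Mod_k$
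extending $T'\circ\Sym$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:descent} shows that $T$ is a derived flat plethory. The free $T$-algebras and the free
$T'$-algebras on objects of $\W_0$ are flat, so they agree by their universal properties. These free
algebras determine the two monads on $\CAlg_k^\heart$, so $\pi_0T\cong T'$. By the Barr--Beck--Lurie
theorem, $\E$ is monadic over $\Mod_k$, and its monad $U\circ T\circ\LSym$ is derived. By
Corollary~\ref{cor:monads}, this monad and the map to it from $\LSym$ are determined by $\pi_0$. The
remaining claim is Theorem~\ref{thm:sc}.
\end{proof}

If $\C$ is the $\infty$-category of algebras for a derived monad on $\Mod_k$, then
$\End(\id_\C)\we\End(\id_{\C_0})$ by Proposition~\ref{prop:extend}(a). So the Frobenius defines an
action of $\B\bN$ on $\DAlg_{\bF_p}$. Likewise, the Adams operations define an action of $\B\Gamma$ on
$\DAlg^\lambda$, where $\Gamma$ is the multiplicative monoid of positive integers.

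\subsection{Derived $\delta$-rings}

By definition,
\[
\DAlg^\varphi=\Fun(\B\bN,\DAlg_\bZ)\times_{\Fun(\B\bN,\DAlg_{\bF_p})}\DAlg_{\bF_p},
\]
where the two functors are reduction modulo $p$ and the Frobenius. Both preserve limits and
colimits. So $\DAlg^\varphi$ is presentable, and its forgetful functor to $\DAlg_\bZ$ is conservative
and preserves limits and colimits. Let $F^\varphi\colon\Mod_\bZ\to\DAlg_\bZ$ send a module to the
free object on it.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(1)]
The flat objects of $\DAlg^\varphi$ are the torsion-free rings with a Frobenius lift, that is, the
torsion-free $\delta$-rings. One of them is $A=\bZ[x_0,x_1,\dots]$ with
$\varphi(x_n)=x_n^p+px_{n+1}$. We claim that it is free on $x_0$.

As in~\cite[App.~A]{bl}, let $W_2B=B\times_{B/p}B$, where the first factor maps by Frobenius and the
second by reduction. Unwinding the pullback, an object of $\DAlg^\varphi$ is a derived ring $B$ with a
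section $s_B$ of the first projection $w\colon W_2B\to B$. A morphism $A\to B$ is a ring map $f$ with
a homotopy $W_2(f)s_A\we s_Bf$ over $B$. The fiber of $w$ is $\fib(B\to B/p)\we B$. By the Yoneda
lemma, the element $(x,x^p)\in W_2(\bZ[x])$ gives a natural section of $\Omega^\infty w$. Subtracting
it gives a natural equivalence
\[
(w,d)\colon\Omega^\infty W_2B\to\Omega^\infty B\times\Omega^\infty B,
\]
with $d(a,b)=(b-a^p)/p$ for torsion-free $B$. In particular, $ds_A(x_n)=x_{n+1}$. As $A$ is a
polynomial ring, a morphism $A\to B$ is therefore a sequence of points $b_n\in\Omega^\infty B$ with
paths $b_{n+1}\we ds_B(b_n)$. The space of such sequences is $\Omega^\infty B$, via $b_0$. This
proves the claim, so $F^\varphi_0=A$ is flat.

Now give $\bZ[t]$ the Frobenius lift $t\mapsto t^p$. It commutes with evaluation at $0$ and at $1$. So
$F^\varphi$ is admissible by Proposition~\ref{prop:line}, and Lemma~\ref{lem:recognition} applies.
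\end{proof}

\subsection{Derived $\lambda$-rings}

Write $\Gamma=p^{\bN}\times\Gamma_p$, where $\Gamma_p$ consists of the integers prime to $p$. By
definition,
\[
\DAlg^\psi=\Fun(\B\Gamma,\DAlg_\bZ)\times_{\prod_p\Fun(\B\Gamma,\DAlg_{\bF_p})}
\prod_p\Fun(\B\Gamma_p,\DAlg_{\bF_p}),
\]
where the right-hand functor lets $p$ act by Frobenius. Again this is presentable, and the forgetful
functor is conservative and preserves limits and colimits. Define $F^\psi$ as before.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(2)]
The flat objects are the torsion-free rings with commuting Frobenius lifts at all primes. These are
the torsion-free $\lambda$-rings, by~\cite[Prop.~1.2]{wilkerson}.

The ring $\bZ_{(p)}$ is an idempotent object of both $\DAlg^\psi$ and $\DAlg^\varphi$. So in each,
tensoring with it is left adjoint to the inclusion of the $p$-local objects. A $p$-local ring vanishes
modulo every other prime. Hence a $p$-local object of $\DAlg^\psi$ is the same as a $p$-local object
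of $\DAlg^\varphi$ with an action of $\Gamma_p$. Comparing free objects gives
\begin{equation}\label{eq:local}
F^\psi\otimes\bZ_{(p)}\we\bigotimes_{\Gamma_p}\big(F^\varphi\otimes\bZ_{(p)}\big),
\end{equation}
where $\Gamma_p$ acts by translation and $p$ acts by $\varphi$. Flatness and the bounds
$\amp\overline{F_n}\leq-1$ pass to tensor products, and they can be checked after localizing at each
prime. So $F^\psi$ is admissible, and Lemma~\ref{lem:recognition} applies.
\end{proof}

\subsection{Binomial and Boolean rings}\label{sec:fixed}

By definition, $\DAlg^{\psi=1}=(\DAlg^\lambda)^{h\B\Gamma}$ and
$\DAlg_{\bF_p}^{\varphi=1}=(\DAlg_{\bF_p})^{h\B\bN}$.

\begin{lemma}\label{lem:fixed}
Let $\Pi$ be a commutative monoid and let $\B\Pi$ act on a presentable $\infty$-category $\C$. Then
$\C^{h\B\Pi}$ is presentable. The functor $\C^{h\B\Pi}\to\C$ is conservative and preserves limits and
colimits, and its monad is $X\mapsto X_{h\Pi}=\colim_{\B\Pi}X$.
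\end{lemma}

\begin{proof}
Under Day convolution, presheaves on $\B\Pi$ form the $\infty$-category $\V$ of $\Pi$-modules in
spaces. The action makes $\C$ a $\V$-module in $\mathrm{Pr}^{\mathrm L}$. Presheaves on the point are
the modules over the algebra $*\in\V$. Therefore
\[
\C^{h\B\Pi}=\Fun_{\B\Pi}(*,\C)\we\Fun^{\mathrm L}_\V(\Mod_*(\V),\C)\we\Mod_*(\C),
\]
where the last step is~\cite[Thm.~4.8.4.1]{ha}. Since $*=\Pi_{h\Pi}$, we have $*\otimes X=X_{h\Pi}$.
\end{proof}

Colimit-preserving functors $\Mod_k\to\DAlg_k$ form a stable $\infty$-category, because $\Mod_k$ is
stable. In particular, natural transformations between them can be subtracted.

\begin{lemma}\label{lem:lang}
Let $F$ be admissible and let $\varphi$ be an endomorphism of $F$. If $u=\varphi-1$ induces a
faithfully flat map $F_0\to F_0$, then $Y=F_{h\bN}$ is admissible.
\end{lemma}

\begin{proof}
The functor $Y$ is the coequalizer of $\varphi$ and the identity, so it is the cofiber of $u$. Thus
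$Y_0=k\otimes_{F_0,u}F_0$ is flat. For $n\geq1$, consider the Puppe sequence
\[
F_n\xrightarrow{u}F_n\to Y_n\to F_{n-1}\xrightarrow{-u}F_{n-1}.
\]
The two middle maps are base changes of $F_n\to k$, so they are covers. Hence, for discrete $N$, the
module $N\otimes Y_n$ is coconnective and $\pi_0(N\otimes\overline{Y_n})$ injects into
$\pi_0(N\otimes\overline{F_{n-1}})$. For $n\geq2$ the target is zero. For $n=1$ the image is killed
by the map induced by $-u$, which is injective by faithful flatness. So $\amp\overline{Y_n}\leq-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(3) and (4)]
The $\B\Pi$-fixed points of an ordinary category are the objects on which $\Pi$ acts trivially. So the
discrete objects of $\DAlg_{\bF_p}^{\varphi=1}$ are the $p$-Boolean rings. Those of $\DAlg^{\psi=1}$
are the $\lambda$-rings with trivial Adams operations, which are the binomial rings
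by~\cite[Thm.~9.1]{elliott}. By Lemmas~\ref{lem:recognition} and~\ref{lem:fixed}, it remains to show
that $(\LSym_{\bF_p})_{h\bN}$ and $(F^\psi)_{h\Gamma}$ are admissible.

For the first, $u$ is the faithfully flat map $x\mapsto x^p-x$, and Lemma~\ref{lem:lang} applies.

For the second, $\Gamma$ acts on $F^\psi$ in two ways: through the $\B\Gamma$-action on
$\DAlg^\lambda$, and through the definition of $\DAlg^\psi$. On $\W_0$ both are given by the Adams
operations, so they agree by Proposition~\ref{prop:extend}(a). The $\Gamma_p$-action
in~\eqref{eq:local} is freely induced. Hence
\[
(F^\psi)_{h\Gamma}\otimes\bZ_{(p)}\we(F^\varphi)_{h\bN}\otimes\bZ_{(p)},
\]
and it suffices to apply Lemma~\ref{lem:lang} to $F^\varphi$ for each $p$. The group scheme
$\Spec F^\varphi_0$ is that of $p$-typical Witt vectors, and $\varphi$ is the Witt vector
Frobenius~\cite{joyal}. As $F^\varphi_0$ is torsion-free, d\'evissage to rational modules and modules
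killed by a prime shows that faithful flatness of $\varphi-1$ can be tested over $\bQ$ and over each
$\bF_\ell$. Where $p$ is invertible, $\varphi-1$ is the split surjection
$(w_n)\mapsto(w_{n+1}-w_n)$ in ghost coordinates. Over $\bF_p$, it is the inverse limit of the Lang
isogenies of the smooth connected groups of truncated Witt vectors. In both cases it is faithfully
flat.
\end{proof}

\end{document}
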